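\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[Lifespan of small solutions of the 2-D Prandtl system]
{On the lifespan of small solutions of the 2-D Prandtl system
in the optimal Gevrey class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Wang, Wang and Zhang asserts that small Gevrey 2 data with zero
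vertical mean generate global solutions of the 2-D Prandtl system. We show that
this theorem is false as stated: for some such data of size $\e$, no solution
lives beyond time $\exp(C/\e)$. Its proof assumes that the vertical mean stays
zero, and the flow does not preserve this property. We then give one short,
self-contained proof of two corrected statements. Small Gevrey 2 data always
have a unique solution up to time $\exp(c/\sqrt\e)$. If the mean does stay zero,
the solution is global and obeys all the asserted estimates.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the time of existence of small solutions to the
2-D Prandtl system with vanishing outflow:
\begin{equation}\label{P}
\left\{
\begin{aligned}
&\p_tu+u\p_xu+v\p_yu-\p_y^2u=0,\qquad (t,x,y)\in\R_+\times\R\times\R_+,\\
&\p_xu+\p_yv=0,\\
&(u,v)|_{y=0}=0,\qquad \lim_{y\to+\infty}u=0,\qquad u|_{t=0}=u_0.
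\end{aligned}
\right.
\end{equation}
The normal velocity is given by $v=-\int_0^y\p_xu\,dy'$. This formula costs one
tangential derivative, and it leaves no room for a condition on $v$ at
$y=+\infty$.

For monotone flows the local theory goes back to Oleinik (see \cite{OS}).
Without monotonicity, Sammartino and Caflisch \cite{SC} treated analytic data,
and G\'erard-Varet and Dormy \cite{GD} found an instability which points to
Gevrey 2 as the limiting regularity. After \cite{GM,LY}, Dietert and
G\'erard-Varet \cite{DG} reached this class with no structural assumption.
Li, Masmoudi and Yang \cite{LMY} gave a simpler proof, valid also in three
dimensions.

On long time intervals, E and Engquist \cite{EE} proved blow-up for a class of
large data; see also \cite{KVW,CGIM}. For analytic data of size $\e$, Zhang and
Zhang \cite{ZZ} obtained a polynomial lifespan, and Ignatova and Vicol \cite{IV}
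the lifespan $\exp(\e^{-1}/\log\e^{-1})$. Pan and Xu \cite{PX} obtained the
lifespan $\e^{-M}$, for any $M$, for Gevrey 2 data in three dimensions. Global
existence for small data with zero vertical mean was stated by Paicu and Zhang
\cite{PZ} in the analytic class, and by Wang, Wang and Zhang \cite{WWZ} in the
Gevrey 2 class. Our references to \cite{PZ,WWZ} are to the arXiv versions.

\smallskip

We recall the statement of \cite{WWZ}. Put $\jb t=1+t$,
$\jb\xi=(1+\xi^2)^{1/2}$, $\Psi=y^2/(8\jb t)$ and
\[
\|f\|_{H^{s,k}_\Psi}=\sum_{j\le k}\|e^\Psi\jb{D_x}^s\p_y^jf\|_{L^2(\R\times\R_+)},
\qquad f_\Phi=e^{(\delta-\la\theta(t))\jb{D_x}^{1/2}}f,
\]
where $\delta>0$ and $\theta(0)=0$. With $\varphi=-\int_y^\infty u\,dy'$ and
$G=u+\frac y{2\jb t}\varphi$, define
\begin{align*}
\jb t^{\frac\eta2}{\rm E}_\eta(t)={}&
\jb t^{\frac12}\|u_\Phi\|^2_{H^{11/2,0}_\Psi}
+\jb t^{\frac32}\|\p_yu_\Phi\|^2_{H^{5,0}_\Psi}
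+\jb t^{\frac52}\|G_\Phi\|^2_{H^{4,0}_\Psi}\\
&+\jb t^{\frac72}\|\p_yG_\Phi\|^2_{H^{3,0}_\Psi}
+\jb t^{\frac92}\|\p_y^2G\|^2_{H^{3,0}_\Psi}
+\jb t^{\frac{11}2}\|\p_y^3G\|^2_{H^{2,0}_\Psi}.
\end{align*}
Let ${\rm D}_\eta(t)$ be the same expression with one more $\p_y$ inside each
norm. Theorem 1.1 of \cite{WWZ} asserts the following, for small $\eta>0$,
small $\e$ and large $\la$. If
\begin{equation}\label{Whyp}
u_0|_{y=0}=0,\qquad \int_0^\infty u_0\,dy=0,\qquad
\|u_\Phi(0)\|^2_{H^{25/4,0}_\Psi}+{\rm E}_\eta(0)\le\e^2,
\end{equation}
then \eqref{P} has a unique global solution, $\theta\le\delta/(4\la)$, and
\begin{equation}\label{Wconc}
{\rm E}_\eta(t)+c\eta\int_0^t{\rm D}_\eta(t')\,dt'\le C\e^2
\qquad\text{for all }t\ge0.
\end{equation}

No proof of this statement can be given, because it is false.

\begin{thm}\label{thm1}
Assume that $u_0(0,y)=0$ for all $y$, and that $b_0(y)=-\p_xu_0(0,y)$ satisfies
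$m:=\int_0^\infty yb_0\,dy>0$. Choose $R_0>0$ such that
$\int_0^\infty y(1+y^2/R)^{-3/2}b_0\,dy\ge m/2$ for all $R\ge R_0$. If
\begin{equation}\label{weak}
u\in L^\infty(0,T;H^{3,0}_\Psi)\cap L^2(0,T;H^{3,1}_\Psi)
\end{equation}
solves \eqref{P} on $[0,T]$, then $T\le R_0\,e^{800/m}$.
\end{thm}

Fix $0\le\psi\in C_c^\infty(0,\infty)$, $\psi\not\equiv0$, and take
\begin{equation}\label{example}
u_0(x,y)=c_0\,\e\,xe^{-x^2}\psi'(y).
\end{equation}
For a suitable $c_0=c_0(\delta,\psi)>0$, this datum satisfies \eqref{Whyp} for
every $\e$. Here $m=c_0\e\int\psi>0$, and $R_0$ does not depend on $\e$. So no
solution in the class \eqref{weak} lives beyond $R_0e^{C/\e}$. On the other
hand, the first terms of ${\rm E}_\eta$ and ${\rm D}_\eta$ in \eqref{Wconc}
would give \eqref{weak} for every $T$.

The error in \cite{WWZ} is that $\varphi$ is required both to vanish at $y=0$
and to decay as $y\to\infty$ (see (1.4) and Lemma 2.6 there). This means that
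\begin{equation}\label{mean}
\int_0^\infty u(t,x,y)\,dy=0\qquad\text{for all $x$, as long as $u$ exists.}
\end{equation}
But integrating \eqref{P} in $y$ gives
\begin{equation}\label{meaneq}
\p_t\int_0^\infty u\,dy=-\p_yu|_{y=0}-\p_x\int_0^\infty u^2\,dy,
\end{equation}
and for \eqref{example} the right-hand side is not zero at $t=0$. The property
\eqref{mean} comes from the proof of \cite[Lemma 3.2]{PZ}, where the value of
$v$ at $y=+\infty$ is dropped from $\int_0^\infty\p_yv\,dy$. Since
\eqref{example} is entire in $x$, it also contradicts \cite[Theorem 1.1]{PZ}
with zero outflow.

\smallskip

Our second result says what can be kept. By a \emph{Gevrey solution} on $[0,T]$
we mean a solution of \eqref{P} such that $u\in L^\infty(0,T;H^{0,3}_\Psi)$ and
$e^{r\jb{D_x}^{1/2}}\p_yu\in L^\infty(0,T;H^{0,0}_\Psi)$ for some $r>0$.

\begin{thm}\label{thm2}
Let $\delta>0$. There are constants $\la_0,C$ depending only on $\delta$, and
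for each $\la\ge\la_0$ there is $\e_0>0$, with the following property. Let
$0<\e\le\e_0$ and
\begin{equation}\label{hyp}
u_0|_{y=0}=\p_y^2u_0|_{y=0}=0,\qquad
\|u_\Phi(0)\|^2_{H^{6,0}_\Psi}+{\rm E}_0(0)\le\e^2.
\end{equation}
Then \eqref{P} has a unique maximal Gevrey solution $u$, defined on $[0,T^*)$.
\begin{itemize}
\item[(a)] One has $T^*\ge T_\e:=\exp\bigl(\frac{\delta}{4\la\sqrt\e}\bigr)-1$.
With $\theta(t)=\sqrt\e\log\jb t$, for all $t<T_\e$,
\begin{gather*}
\|u_\Phi(t)\|_{H^{11/2,0}_\Psi}+\jb t^{\frac12}\|\p_yu_\Phi(t)\|_{H^{5,0}_\Psi}
\le C\e\jb t^{-\frac34},\\
{\rm E}_0(t)+\int_0^t{\rm D}_0(t')\,dt'\le C\e^2\jb t.
\end{gather*}
\item[(b)] If $u$ satisfies \eqref{mean}, then $T^*=\infty$. With
$\theta(t)=4\sqrt\e\,(1-\jb t^{-1/4})\le\frac\delta{4\la}$, for all $t\ge0$ and
$0<\eta\le1$,
\[
{\rm E}_0(t)+\eta\int_0^t{\rm D}_\eta(t')\,dt'\le C\e^2 .
\]
\end{itemize}
\end{thm}

\begin{rmk}\rm
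\begin{itemize}
\item[(1)] Part (b) is the whole conclusion of \cite{WWZ} under the assumption
tacitly made there. It has no loss of $\eta$ in ${\rm E}$, it needs $H^6$
instead of $H^{25/4}$, and its $\theta$ is smaller than the one used there.
However, by \eqref{meaneq}, condition \eqref{mean} overdetermines the problem,
and we know no nonzero solution satisfying it. The unconditional result is (a),
which needs no condition on the mean.

\item[(2)] The condition $\p_y^2u_0|_{y=0}=0$ is not listed in \cite{WWZ}, but
\eqref{Wconc} forces it. Indeed the equation gives $\p_y^2u|_{y=0}=0$ for $t>0$,
and a bound on $\p_y^3u$ carries this trace down to $t=0$.

\item[(3)] For the data \eqref{example} the two theorems give
$c\e^{-1/2}\le\log T^*\le C\e^{-1}$. We do not know the true order in the
Gevrey 2 class.

\item[(4)] The proof of Theorem \ref{thm1} uses the reduction to the axis $x=0$
of \cite{EE}. The reduced equation behaves like a heat equation at the critical
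exponent of Fujita type \cite{Fu}, and we treat it by the test function method
of Ikeda and Sobajima \cite{IS}.

\item[(5)] In the proof of Theorem \ref{thm2}, the unknowns $U$ and $\ell$ are
those of \cite{LMY}, which build on \cite{DG}. Rescaling $U$ by the rate of loss
of the radius is an idea of \cite{WWZ,PX}, and the Gaussian weight comes from
\cite{IV,PZ}. The simplification comes from using self-similar variables and
sharp Poincar\'e constants, and from recovering $\p_xu$ algebraically from
$\p_yu$, $U$ and $\ell$. A single Gevrey energy is then nonincreasing. We need
no paraproducts, no adjoint problem, no equation for $G$, and no earlier
existence theorem for \eqref{P}.
\end{itemize}
\end{rmk}

Throughout, $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $\delta$,
unless stated otherwise. Subscripts $t,\tau,x,y,z$ denote derivatives.

\section{Preliminary}

\subsection{Weighted Poincar\'e inequalities}
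Let $\cH=L^2(\R_+,e^{z^2/4}dz)$, with norm $\|\cdot\|$, and let
$A=-\p_z^2-\frac z2\p_z$. In $\cH$ one has $(Af,g)=(f',g')$ when $f'(0)g(0)=0$.

\begin{lem}\label{lemz}
Let $f\in\cH$.
\begin{itemize}
\item[(i)] If one of $f'$ and $f'+\frac z2f$ lies in $\cH$, so does the other, and
\begin{equation}\label{id}
\|f'+\tfrac z2f\|^2=\|f'\|^2-\tfrac12\|f\|^2 .
\end{equation}
In particular $\|f'\|^2\ge\frac12\|f\|^2$ and $\|zf\|+\sup|f|\lesssim\|f'\|$.
Also $\|\int_z^\infty f\|+\sup|\int_0^zf|\lesssim\|f\|$.
\item[(ii)] If $f',f''\in\cH$ and $f(0)f'(0)=0$, then $\|f'\|^2\le\|f\|\,\|f''\|$.
\item[(iii)] If $f'\in\cH$, then
$\|f'\|^2\ge\frac32\|f\|^2-|\int_0^\infty f|^2$.
\item[(iv)] If $f'\in\cH$ and $f(0)=0$, then $\|f'\|^2\ge\|f\|^2$. If moreover
$f''\in\cH$, then $\|f''\|^2\ge\frac32\|f'\|^2$, and $\frac32$ can be replaced
by $2$ when $\int_0^\infty f=0$.
\end{itemize}
\end{lem}

\begin{proof}
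For $f$ with bounded support, expand the square in \eqref{id} and use
\[
\int_0^\infty\tfrac z2(f^2)'e^{z^2/4}\,dz=-\tfrac12\|f\|^2-\tfrac14\|zf\|^2.
\]
The general case follows by cutting off. The rest of (i) follows from
\eqref{id}, the embedding $\cH\subset L^1$, and density.

If $f(0)f'(0)=0$, then \eqref{id} applied to $f'$ gives
\[
\|f'\|^2=(Af,f)\le\|f\|\bigl(\|f''\|^2-\tfrac12\|f'\|^2\bigr)^{1/2}.
\]
This proves (ii). It also shows that $Q(f)=\|f'\|^2/\|f\|^2$ satisfies
$Q(f')\ge Q(f)+\frac12$ whenever $f(0)f'(0)=0$. Let $g=-\int_z^\infty f$. We
know that $Q(g)\ge\frac12$. If $f(0)=0$, we get in turn $Q(f)\ge1$ and
$Q(f')\ge\frac32$. If $\int f=0$, then $g(0)=0$, so $Q(g)\ge1$ and
$Q(f)\ge\frac32$. If both conditions hold, $Q(f')\ge2$. This proves (iv).

For (iii), let $h=e^{-z^2/4}$. Then $(f,h)=\int f$, $(f',h')=\frac12\int f$ and
$\|h\|^2=\sqrt\pi$. Write $f=f^\perp+ch$ with $\int f^\perp=0$. The two parts
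are orthogonal, and so are their derivatives. Since $Q(f^\perp)\ge\frac32$ and
$Q(h)=\frac12$, we obtain
$\|f'\|^2\ge\frac32\|f\|^2-\pi^{-1/2}|\int f|^2$.
\end{proof}

The same proof applies to functions with values in a Hilbert space.

\subsection{Product estimates}
For a radius $\rho\in[0,\delta]$ put
$M_s=\jb{D_x}^se^{\rho\jb{D_x}^{1/2}}$. For real functions of $x$, let
$|a|_s=\|M_sa\|_{L^2}$, with inner product $\jb{a,b}_s$. For functions of
$(x,z)$, let
\[
\|f\|_s^2=\int_0^\infty|f(\cdot,z)|_s^2\,e^{z^2/4}dz,
\]
with inner product $(f,g)_s$. When $\rho=0$ we write $|a|_{H^s}$ and
$\|f\|_{H^s}$. By Lemma \ref{lemz},
\begin{equation}\label{sup}
\|f\|_s+\sup_z|f|_s\lesssim\|f_z\|_s,\qquad
\sup_z\Bigl|\int_0^zf\Bigr|_s\lesssim\|f\|_s.
\end{equation}

For $1\le n\le\infty$, let $D$ be the Fourier multiplier in $x$ with symbol
$ip(\xi)$, where $p(\xi)=\max(-n,\min(\xi,n))$. It is real and skew-adjoint,
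and $|Da|_s\le|a_x|_s$. For $n=\infty$ it is $\p_x$. Finite $n$ is used only to
construct solutions and to prove uniqueness.

\begin{lem}\label{lemx}
For $1\le s\le7$ in \eqref{x1}, for $2\le s\le7$ in \eqref{x2}--\eqref{x4}, and
uniformly in $n$ and $\rho$,
\begin{align}
|ab|_s&\lesssim|a|_s|b|_1+|a|_1|b|_s,\label{x1}\\
|D(ab)-aDb-bDa|_s&\lesssim|a|_s|b|_s,\label{x2}\\
|\jb{aDg,g}_s|&\lesssim|a|_s|g|_{s+1/4}^2,\label{x3}\\
|\jb{ab,g}_s|&\lesssim|a|_{H^1}|b|_{s-1/4}|g|_{s+1/4}
+|a|_s|b|_{s-1/2}|g|_s.\label{x4}
\end{align}
\end{lem}

\begin{proof}
Let $\alpha$ and $\beta$ be the frequencies of $a$ and $b$. We use
$\jb{\alpha+\beta}^{1/2}\le\jb\alpha^{1/2}+\jb\beta^{1/2}$, Young's inequality
$L^1*L^2\subset L^2$, and $\jb\xi^{-1}\in L^2$. These give \eqref{x1}. They also
give \eqref{x2}, because
$|p(\alpha+\beta)-p(\alpha)-p(\beta)|\le2\min(|\alpha|,|\beta|)$.

Let $m_s$ be the symbol of $M_s$ and let $\sigma\in\{0,\frac14\}$. Then
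\[
\frac{|m_s(\alpha+\beta)-m_s(\beta)|}{\jb{\alpha+\beta}^\sigma}\lesssim
e^{\rho\jb\alpha^{1/2}+\rho\jb\beta^{1/2}}
\bigl(\jb\alpha\jb\beta^{s-\frac12-\sigma}+\jb\alpha^s\bigr).
\]
For $|\alpha|\le\jb\beta/2$ this follows from the mean value theorem and
$|m_s'(\xi)|\lesssim\jb\xi^{-1/2}m_s(\xi)$. Otherwise it follows from
$\jb\beta+\jb{\alpha+\beta}\lesssim\jb\alpha$. Hence
\begin{equation}\label{com}
|M_s(ab)-aM_sb|_{H^{-\sigma}}\lesssim|a|_s|b|_{s-\frac12-\sigma}.
\end{equation}
Multiplication by $a$ has norm $\lesssim|a|_{H^1}$ on $L^2$ and on $H^1$, hence
on $H^{1/4}$. So $|\int aM_sb\,M_sg\,dx|$ is bounded by the first term in
\eqref{x4}, and \eqref{com} with $\sigma=0$ gives the second. For \eqref{x3},
use \eqref{com} with $\sigma=\frac14$ and $b=Dg$. The remaining term is
$\int a(Dh)h\,dx=\frac12\int([a,D]h)h\,dx$ with $h=M_sg$. It is
$\lesssim|a|_2|g|_s^2$, since $|p(\alpha+\beta)-p(\beta)|\le|\alpha|$.
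\end{proof}

\section{The proof of Theorem \ref{thm1}}

\noindent\underline{$\bullet$ Reduction to the axis.}
By \eqref{weak}, the terms $uu_x$ and $vu_y$ lie in
$L^2(0,T;H^{2,0}_\Psi)$. So we may restrict the equation and its $x$-derivative
to $x=0$. Put $\bar u=u(t,0,y)$, $b=-u_x(t,0,y)$ and
$\bar v=v(t,0,y)=\int_0^yb\,dy'$. Both $\bar u$ and $b$ lie in
$L^\infty_tL^2_y\cap L^2_tH^1_{0,y}$, with Gaussian decay in $y$. First,
$\bar u_t-b\bar u+\bar v\bar u_y=\bar u_{yy}$, so that
\[
\frac12\frac d{dt}\int\bar u^2\,dy+\int\bar u_y^2\,dy
=\frac32\int b\,\bar u^2\,dy .
\]
Since $b\in L^2_tL^\infty_y$ and $\bar u|_{t=0}=0$, Gronwall's lemma gives
$\bar u\equiv0$. The $x$-derivative of the equation then becomes
\begin{equation}\label{b}
b_t-b_{yy}=b^2-\bar vb_y,\qquad b|_{y=0}=0,\qquad b|_{t=0}=b_0 .
\end{equation}

\noindent\underline{$\bullet$ Positivity of the nonlinear term.}
For $0<t<R<T$ let
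\[
\zeta=\Bigl(1+\frac{y^2}R\Bigr)^{-3/2}\Bigl(1-\frac tR\Bigr)^2,
\qquad\chi=y\zeta .
\]
Note that $0\le-y\zeta_y\le3\zeta$. We integrate by parts twice, using
$\bar v_y=b$, and then use $\frac12\bar v^2-y\bar vb\ge-\frac12y^2b^2$:
\begin{equation}\label{pos}
\begin{split}
\int\chi(b^2-\bar vb_y)\,dy
&=2\int\chi b^2\,dy+\int(\zeta+y\zeta_y)\bar vb\,dy\\
&=2\int\chi b^2\,dy+\int(-\zeta_y)\bigl(\tfrac12\bar v^2-y\bar vb\bigr)dy
\ \ge\ \frac12\int\chi b^2\,dy .
\end{split}
\end{equation}

\noindent\underline{$\bullet$ A differential inequality in $R$.}
Let $X(R)=\int_0^R\!\int_0^\infty\chi b^2\,dy\,dt$. As $\chi$ vanishes at $t=R$,
we have $X'(R)=\int_0^R\!\int_0^\infty\p_R\chi\,b^2\,dy\,dt$, and $\p_R\chi>0$.
Test \eqref{b} with $\chi$. For $R_0\le R<T$, \eqref{pos} and the
Cauchy--Schwarz inequality give
\begin{equation}\label{ode}
\frac m2+\frac{X(R)}2\le-\int_0^R\!\!\int_0^\infty(\chi_t+\chi_{yy})b\,dy\,dt
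\le\bigl(KRX'(R)\bigr)^{1/2},
\end{equation}
where
\[
K=\int_0^R\!\!\int_0^\infty\frac{(\chi_t+\chi_{yy})^2}{R\,\p_R\chi}\,dy\,dt .
\]
By scaling, $K$ does not depend on $R$, so we evaluate it at $R=1$. Let
$h=y(1+y^2)^{-3/2}$ and $q=y^2/(1+y^2)$. Then $h''=(6y^2-9)(1+y^2)^{-2}h$, so
$|\chi_t+\chi_{yy}|\le11(1-t)h$. Moreover
\[
R\,\p_R\chi=(1-t)h\,\bigl(3(1-t)q+2t\bigr)\ge(1-t)h\,(q+t)\ge2(1-t)h\sqrt{qt}.
\]
Therefore
\[
K\le\frac{121}2\int_0^1\!\!\int_0^\infty\frac{dy\,dt}{(1+y^2)\sqrt t}
=\frac{121\pi}2<200 .
\]
Now \eqref{ode} gives $-\frac d{dR}(m+X)^{-1}\ge(800R)^{-1}$. If $T>R_0$,
integrating from $R_0$ to $T$ yields $\log(T/R_0)\le800/m$. \qed

\section{Outline of the proof of Theorem \ref{thm2}}

\subsection{New formulation of the problem}
We take $\ka=0$ for part (a) and $\ka=\frac12$ for part (b). Set
\[
\tau=\log\jb t,\qquad z=y\jb t^{-1/2},\qquad
u=\e\jb t^{-1-\ka}w(\tau,x,z),\qquad\mu=\sqrt\e\,e^{-\ka\tau/2}.
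\]
In both parts $\theta=\int_0^\tau\mu\,d\tau'$. With $\rho=\delta-\la\theta$,
\begin{equation}\label{scal}
\|\p_y^ju_\Phi\|_{H^{s,0}_\Psi}=\e\jb t^{-\frac34-\ka-\frac j2}\|\p_z^jw\|_s .
\end{equation}
Given a function $w$ vanishing at $z=0$, define
\[
\om=w_z,\qquad V=-\int_0^zDw\,dz',\qquad P=\p_\tau+A+\mu^2(wD+V\p_z).
\]
For $D=\p_x$, the system \eqref{P} is equivalent to
\begin{equation}\label{w}
(P-1-\ka)w=0,\qquad w|_{z=0}=0 .
\end{equation}
We study \eqref{w} for all $n\le\infty$. The following computation is the
cancellation of \cite{LMY}, written in these variables.

\begin{lem}\label{lemcan}
Let $w$ and $d$ vanish at $z=0$, and define $k$ and $h$ by
\[
k=(P-\tfrac32-\ka)\om,\qquad(P-1-\ka)d=\mu^2\om\int_0^zDd\,dz'+h .
\]
Let $U$ and $F=\int_0^zU\,dz'$ solve the linear problem
\begin{equation}\label{U}
(P-\tfrac\ka2)U+\mu^2(\om DF-UDw)=\mu Dd,\qquad U_z|_{z=0}=0 .
\end{equation}
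Put $\ell=d-\mu\om F$ and $\cR=D(\om F)-\om DF-FD\om$. Then $\ell|_{z=0}=0$ and
\begin{align}
(P-1-\ka)\ell&=h-\mu Fk+2\mu\om_zU-\mu^3w\cR,\label{ell}\\
(P-\tfrac\ka2)U&=\mu D\ell+\mu^2(FD\om+UDw+\cR).\label{U2}
\end{align}
\end{lem}

\begin{proof}
Inserting $d=\ell+\mu\om F$ in \eqref{U} gives \eqref{U2}. Next, for any $g$,
\begin{equation}\label{dz}
\p_z(Pg)=(P-\tfrac12)g_z+\mu^2(\om Dg-g_zDw).
\end{equation}
Thus \eqref{U} is the $z$-derivative of the identity
$(P+\frac{1-\ka}2)F=\mu\int_0^zDd\,dz'$. Both sides of this identity vanish at
$z=0$, so it holds. Since $\mu'=-\frac\ka2\mu$, the product rule gives
\[
(P-1-\ka)(\mu\om F)
=\mu\Bigl(Fk+\om\bigl(P+\tfrac{1-\ka}2\bigr)F-2\om_zU+\mu^2w\cR\Bigr).
\]
Subtracting this from the equation for $d$ gives \eqref{ell}.
\end{proof}

Now let $w$ solve \eqref{w}. The equation at $z=0$ gives $\om_z|_{z=0}=0$, and
\eqref{dz} with $g=w$ gives $k=0$. Differentiating \eqref{w} in $x$ shows that
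$d=w_x$ corresponds to $h=-\mu^2w_xDw$. With this choice of $d$ we arrive at
\begin{equation}\label{sys}
\left\{
\begin{aligned}
(P-\tfrac32-\ka)\om&=0,&\om_z|_{z=0}&=0,\\
(P-1-\ka)\ell&=2\mu\om_zU-\mu^2w_xDw-\mu^3w\cR,&\ell|_{z=0}&=0,\\
(P-\tfrac\ka2)U&=\mu D\ell+\mu^2(FD\om+UDw+\cR),&U_z|_{z=0}&=0,
\end{aligned}
\right.
\end{equation}
together with the relations
\begin{equation}\label{rel}
w_x=\ell+\mu\om F,\qquad\om_x=\ell_z+\mu(\om_zF+\om U).
\end{equation}

\subsection{Ansatz}
Let $\rho(\tau)\in(0,\delta]$ be any radius with $\rho'=-\la\mu$. We measure $U$
half a derivative below $\om$ and $\ell$:
\begin{align*}
\cE&=\|\om\|_5^2+\|\ell\|_5^2+\|U\|_{9/2}^2,\\
\cG&=\|\om\|_{21/4}^2+\|\ell\|_{21/4}^2+\|U\|_{19/4}^2,\\
\cD&=\|\om_z\|_5^2+\|\ell_z\|_5^2+\|U_z\|_{9/2}^2 .
\end{align*}
Write $w_j=\p_z^jw$, and for $j=1,2,3$ put
\[
S_j=\|w_j\|_{H^{5-j}},\qquad Y_j=\|w_{j+1}\|_{H^{5-j}} .
\]
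A solution $(w,U)$ of \eqref{w} and of \eqref{U} with $d=w_x$ is called
\emph{regular} on an interval if $\|\om\|_7+\|U\|_6+S_2+S_3$ is bounded and
$\|\om_z\|_7+\|U_z\|_6+Y_2+Y_3$ is square integrable there. For such a solution
the transport terms and the right-hand sides in \eqref{sys} are integrable in
time in the norm $\|\cdot\|_5$, which justifies the energy identities below.
Our ansatz is
\begin{equation}\label{ans}
\cE\le3,\qquad S_2\le2\cdot6^2,\qquad S_3\le2\cdot6^3 .
\end{equation}

\subsection{The key estimates}
In the next three propositions $\la$ is large and $\e$ is small, both depending
only on $\delta$. They are proved in Section \ref{secG}, Section \ref{secS} and
Appendix \ref{appA} respectively.

\begin{prop}\label{propG}
A regular solution satisfying \eqref{ans} obeys, for any $n\le\infty$,
\[
\cE'\le2\ka\cE\qquad\text{and}\qquad\cE'+\cD\le4\cE .
\]
If moreover $\int_0^\infty w\,dz\equiv0$, then $\cE'\le0$.
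\end{prop}

\begin{prop}\label{propS}
A regular solution satisfying \eqref{ans} obeys, for any $n\le\infty$,
\[
(S_j^2)'+Y_j^2\le18S_{j-1}^2,\qquad j=2,3 .
\]
Consequently the bounds $S_j\le6^j$, $j=2,3$, persist if they hold initially.
\end{prop}

From now on $\rho=\delta-\la\theta$. Call $(w,U)$ \emph{admissible} at a given
time if $w=w_{zz}=0$ at $z=0$, $\cE\le1$, and $S_j\le6^j$ for $j=2,3$.

\begin{prop}\label{propE}
Let $0\le\tau_0<\tau_1\le\tau_0+1$ and $\rho(\tau_1)\ge\delta/2$. Data admissible
at $\tau_0$ generate a solution $(w,U)$ on $[\tau_0,\tau_1]$ with $D=\p_x$. At
each time it satisfies $w=w_{zz}=0$ at $z=0$, $\cE\le3$ and $S_j\le6^j$, and
\begin{equation}\label{diss}
\int_{\tau_0}^{\tau_1}(\cD+Y_2^2+Y_3^2)\,d\tau\lesssim1 .
\end{equation}
\end{prop}

The last ingredient needs no smallness and is proved in Appendix \ref{appB}.

\begin{prop}\label{propU}
Two Gevrey solutions of \eqref{P} on $[0,T]$ with the same data coincide.
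\end{prop}

\subsection{Proof of Theorem \ref{thm2}}
Put $w_{-1}=-\int_z^\infty w\,dz'$. Then $G=\e\jb t^{-1-\ka}\Gamma$ with
$\Gamma=w+\frac z2w_{-1}$, and
\[
\p_z^j\Gamma=\bigl(w_j+\tfrac z2w_{j-1}\bigr)+\tfrac j2w_{j-2}.
\]
By Lemma \ref{lemz}(i), in any of our norms,
\begin{equation}\label{Gw}
\|\p_z^j\Gamma\|\lesssim\|w_j\|\quad(0\le j\le4),\qquad
\|w_j\|\le\|\p_z^j\Gamma\|+\|w_{j-1}\|+\tfrac j2\|w_{j-2}\|\quad(j=2,3).
\end{equation}
We start from $U|_{\tau=0}=0$, so that $\ell=w_x$ at $\tau=0$. By \eqref{hyp} and
\eqref{Gw} we have $\cE(0)\le1$, $S_2(0)\le3$ and $S_3(0)\le6$. The data are
therefore admissible.

The inequality $\la\theta\le\delta/4$ holds for $t\le T_\e$ when $\ka=0$. It
holds for all $t$ when $\ka=\frac12$ and $16\la\sqrt\e\le\delta$. We advance
through this range in steps of length one in $\tau$, the last step in case (a)
being possibly shorter.

Suppose that we have reached admissible data at $\tau_0$. Proposition
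\ref{propE} continues the solution to $\tau_1$. The result is a Gevrey solution,
so by Proposition \ref{propU} it agrees with the maximal one. In case (b) it
therefore has zero mean. For $0<\sigma<\delta/2$, it is regular and satisfies
\eqref{ans} with respect to the radius $\rho-\sigma$. By Proposition
\ref{propG}, in both cases the energy with that radius is nonincreasing, hence
at most $1$. Letting $\sigma\to0$ gives $\cE\le1$ on $[\tau_0,\tau_1]$. So the
data at $\tau_1$ are admissible, and we can repeat the step. This proves
$T^*\ge T_\e$ in case (a) and $T^*=\infty$ in case (b).

It remains to read off the estimates. By \eqref{rel}, \eqref{x1} and \eqref{sup},
\[
\|w\|_{11/2}\lesssim\|w\|_5+\|w_x\|_{9/2}\lesssim1,\qquad
\|\om\|_{11/2}\lesssim\|\om\|_5+\|\om_x\|_{9/2}\lesssim1+\cD^{1/2}.
\]
With \eqref{scal}, this gives the first estimate in (a). With \eqref{scal} and
\eqref{Gw}, it also gives
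\[
{\rm E}_0(t)\lesssim\e^2e^{(1-2\ka)\tau},\qquad
{\rm D}_\eta(t)\,dt\lesssim
\e^2e^{(1-2\ka-\frac\eta2)\tau}\bigl(1+\cD+Y_2^2+Y_3^2\bigr)\,d\tau .
\]
Summing \eqref{diss} over the steps yields the remaining estimates in (a) and
(b). \qed

\section{The Gevrey estimate}\label{secG}

\begin{proof}[Proof of Proposition \ref{propG}]
If $(P-c)g=f$ and $g$ satisfies a Dirichlet or Neumann condition, then
\begin{equation}\label{en}
\frac12\frac d{d\tau}\|g\|_s^2+\la\mu\|g\|_{s+1/4}^2+\|g_z\|_s^2
=c\|g\|_s^2+\bigl(f-\mu^2wDg-\mu^2Vg_z,\,g\bigr)_s .
\end{equation}
We apply this to the three equations in \eqref{sys}, with $s=5,5,\frac92$, and
add the results:
\begin{gather*}
\tfrac12\cE'+\la\mu\cG+\cD=\cQ+\mathcal N,\\
\cQ=(\tfrac32+\ka)\|\om\|_5^2+(1+\ka)\|\ell\|_5^2+\tfrac\ka2\|U\|_{9/2}^2
\le2\cE\le2\cG .
\end{gather*}
Each term in $\mathcal N$ carries at least one factor $\mu\le1$. We claim that
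\begin{equation}\label{N}
|\mathcal N|\le C_1\mu(\cG+\cD),\qquad C_1=C_1(\delta).
\end{equation}

We first collect some consequences of \eqref{ans}. By \eqref{sup}, \eqref{x1}
and \eqref{x2},
\begin{equation}\label{c1}
\sup_z|w|_5\lesssim1,\qquad
\sup_z|F|_s+\|\om F\|_s+\|\cR\|_s\lesssim\|U\|_s\quad(2\le s\le5).
\end{equation}
The first relation in \eqref{rel} then gives
\begin{equation}\label{c2}
\sup_z|V|_{9/2}\lesssim\|w_x\|_{9/2}\lesssim1,\qquad
\sup_z|V|_{19/4}\lesssim\|w_x\|_{19/4}\lesssim\cG^{1/2}.
\end{equation}
The bounds on $S_2$ and $S_3$ and the second relation in \eqref{rel} give
\begin{equation}\label{c3}
\|\om_z\|_{H^1}+\sup_z|\om_z|_{H^1}+\|\ell_z\|_{H^1}\lesssim1 .
\end{equation}

\noindent\underline{$\bullet$ The transport terms.}
By \eqref{x3} and \eqref{c1}, the three terms $(wDg,g)_s$ are $O(\cG)$. For
$g=\om$ or $g=\ell$, we use \eqref{x4} with $a=g_z$ and $b=V$, and then
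\eqref{c2} and \eqref{c3}:
\[
|(Vg_z,g)_5|\lesssim\|g_z\|_{H^1}\sup_z|V|_{19/4}\,\|g\|_{21/4}
+\|g_z\|_5\sup_z|V|_{9/2}\,\|g\|_5\lesssim\cG+\cD .
\]
By \eqref{x1} and \eqref{c2}, $|(VU_z,U)_{9/2}|\lesssim\cD^{1/2}\cG^{1/2}$.

\noindent\underline{$\bullet$ The source terms for $\ell$.}
By \eqref{x4} with $a=\om_z$ and $b=U$, together with \eqref{c3} and \eqref{sup},
\[
|(\om_zU,\ell)_5|\lesssim\sup_z|\om_z|_{H^1}\|U\|_{19/4}\|\ell\|_{21/4}
+\|\om_z\|_5\|U_z\|_{9/2}\|\ell\|_5\lesssim\cG+\cD .
\]
By \eqref{x1}, \eqref{c1} and \eqref{c2},
\[
\|w_xDw\|_{19/4}+\|w\cR\|_{19/4}
\lesssim\sup_z|w|_5\bigl(\|w_x\|_{19/4}+\|U\|_{19/4}\bigr)\lesssim\cG^{1/2}.
\]
These two terms are paired with $\|\ell\|_{21/4}\le\cG^{1/2}$.

\noindent\underline{$\bullet$ The source terms for $U$.}
By \eqref{x1}, \eqref{sup} and \eqref{c1},
\[
\|D\ell\|_{17/4}+\|FD\om+UDw+\cR\|_{17/4}
\lesssim\|\ell\|_{21/4}+\|U\|_{17/4}\bigl(\|\om\|_{21/4}+1\bigr)
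\lesssim\cG^{1/2}.
\]
These terms are paired with $\|U\|_{19/4}\le\cG^{1/2}$. This proves \eqref{N}.

\noindent\underline{$\bullet$ The linear terms.}
Lemma \ref{lemz}(i),(iv) gives
\[
\cD\ge\tfrac32\|\om\|_5^2+\|\ell\|_5^2+\tfrac12\|U\|_{9/2}^2\ge\cQ-\ka\cE .
\]
Suppose now that $w$ has zero mean. Then $\|\om_z\|_5^2\ge2\|\om\|_5^2$ by Lemma
\ref{lemz}(iv). Moreover $\int_0^\infty\ell\,dz=-\mu\int_0^\infty\om F\,dz$ by
\eqref{rel}, so that
\[
\Bigl|\int_0^\infty\!\ell\,dz\Bigr|_5^2
\le\Bigl|\int_0^\infty\!\ell\,dz\Bigr|_{19/4}
\Bigl|\int_0^\infty\!\ell\,dz\Bigr|_{21/4}
\lesssim\mu\|\om F\|_{19/4}\|\ell\|_{21/4}\lesssim\mu\cG .
\]
Lemma \ref{lemz}(iii) then yields $\cD\ge\cQ-C_1\mu\cG$, after enlarging $C_1$.
Thus $\cD\ge\cQ-Z$, where $Z=\ka\cE$ in general and $Z=C_1\mu\cG$ in the case of
zero mean.

Take $\la\ge4C_1$ and $C_1\sqrt\e\le\frac12$. From \eqref{N},
\[
\tfrac12\cE'+(\la-C_1)\mu\cG+(1-C_1\mu)\cD\le\cQ .
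\]
This gives $\cE'+\cD\le4\cE$ at once. Since
$(1-C_1\mu)\cD\ge\cQ-2C_1\mu\cG-Z$, it also gives
$\frac12\cE'+C_1\mu\cG\le Z$, which contains the other two assertions.
\end{proof}

\section{The Sobolev estimates}\label{secS}

\begin{proof}[Proof of Proposition \ref{propS}]
Let $N=wDw+V\om$ and $j\in\{2,3\}$. The derivative $\p_z^{j-1}N$ is a linear
combination of $Vw_j$ and of products $w_aDw_b$ with $a+b=j-1$. We bound $V$ and
$w_a$ in $L^\infty_z$ by \eqref{sup}, and use that $H^{5-j}(\R)$ is an algebra.
This gives
\begin{equation}\label{NS}
\|\p_z^{j-1}N\|_{H^{5-j}}\lesssim S_{j-1}S_j .
\end{equation}
Since $\p_zA=(A-\frac12)\p_z$, equation \eqref{w} implies
\[
\p_\tau w_2+Aw_2=(2+\ka)w_2-\mu^2N_{zz},\qquad w_2|_{z=0}=0 .
\]
For $j=2$ we multiply by $w_2$ in $H^3$, and use
$-(N_{zz},w_2)=(N_z,w_3+\frac z2w_2)$. For $j=3$ we multiply by $Aw_2$ in $H^2$,
and use $\|Aw_2\|_{H^2}^2=Y_3^2-\frac12S_3^2$. In both cases \eqref{id} and
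\eqref{NS} lead to
\[
\tfrac12(S_j^2)'+Y_j^2\le3S_j^2+C\mu^2S_{j-1}S_jY_j .
\]
By Lemma \ref{lemz}(i),(ii) we have $S_j^2\le2Y_j^2$ and $S_j^2\le S_{j-1}Y_j$.
So the first term on the right is at most $\frac14Y_j^2+9S_{j-1}^2$. The second
is at most $\frac14Y_j^2$ for small $\e$, by \eqref{ans}. This proves the
differential inequality.

It implies $(S_j^2)'+\frac12S_j^2\le18S_{j-1}^2$, and hence
$S_j\le\max(S_j(\tau_0),6\sup S_{j-1})$, where $\tau_0$ is the initial time.
Since $S_1\le\cE^{1/2}\le6$, the last assertion follows.
\end{proof}

\appendix

\section{The proof of Proposition \ref{propE}}\label{appA}

Fix a finite $n\ge\max(1,4/\delta)$ and use the radius $\rho-1/n$. With this
radius, $\|\om\|_7$ and $\|U\|_6$ are finite at $\tau_0$, and $\cE(\tau_0)\le1$.

Equation \eqref{w} is the semilinear heat equation
$\p_\tau w+Aw=(1+\ka)w-\mu^2N$. With the Dirichlet condition, $A$ is positive
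and self-adjoint on $\cH$. For $j\le4$, the norm $\|A^{j/2}f\|$ is equivalent to
$\|f^{(j)}\|$ on the domain of $A^{j/2}$, whose boundary conditions are $f(0)=0$
for $j\ge1$ and also $f''(0)=0$ for $j\ge3$. The quadratic term $N$ vanishes at
$z=0$ and satisfies \eqref{NS}. As $D$ is bounded, \eqref{x1} also gives
\[
\|N\|_7\le C_n\|\om\|_1\|\om\|_7 .
\]
Thus $N$ loses only a factor $A^{1/2}$ in the norm $\|\om\|_7+S_2+S_3$. The
semigroup $e^{-\tau A}$ recovers this at the integrable cost $\tau^{-1/2}$, and
the decrease of the radius only improves its bounds. The contraction principle
therefore gives a local solution that is continuous in this norm. The linear
energy estimate shows that $\|\om_z\|_7+Y_2+Y_3$ is square integrable. The bound
on $\|N\|_7$ is linear in $\|\om\|_7$, so by Gronwall's lemma the solution
continues as long as $\|\om\|_1+S_2+S_3$ stays bounded.

Given $w$, problem \eqref{U} is a linear heat equation with the Neumann
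condition. Its source and lower order terms are $O(1+\|U_z\|_6)$ in
$\|\cdot\|_6$. So it has a solution on the same interval, continuous in
$\|\cdot\|_6$ and with $\|U_z\|_6\in L^2$. The pair $(w,U)$ is regular.

As long as \eqref{ans} holds, Propositions \ref{propG} and \ref{propS} give
$\cE\le e^{2\ka}<3$ and $S_j\le6^j$. By continuity, the solution exists and
satisfies these bounds on all of $[\tau_0,\tau_1]$. Integrating the inequalities
of the same propositions gives \eqref{diss}.

These bounds are uniform in $n$. By the equations, $\p_\tau w$ and $\p_\tau U$
are bounded in $L^2_\tau H^{-1}$ on bounded sets. By the Aubin--Lions lemma, a
subsequence of $(w,\om,U)$ converges as $n\to\infty$, strongly in $L^2$ on
bounded sets and weakly at each time. Then $F$ converges strongly as well, and
$D$ applied to any of these functions converges weakly to $\p_x$ of the limit.
So we can pass to the limit in \eqref{w}, \eqref{U} and the definition of
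$\ell$. The boundary conditions are preserved, and weak lower semicontinuity
gives the stated bounds with the radius $\rho$. \qed

\section{The proof of Proposition \ref{propU}}\label{appB}

We use the change of variables with $\ka=0$ and $\e=1$, so that $\mu=1$. Here
constants may depend on the two solutions $w^1,w^2$, but not on $n$ or $\la$. We
may assume that $r\le\delta$. Put $\om^i=w^i_z$ and $L=\jb{D_x}^{1/2}$. The
equation gives $\om^i_z|_{z=0}=0$. Integrating by parts as in Lemma
\ref{lemz}(ii), we get
\[
\|e^{\frac r2L}\om^i_z\|_{H^0}^2\le\|e^{rL}\om^i\|_{H^0}\|\om^i_{zz}\|_{H^0},
\qquad
\sup_z|e^{\frac r4L}\om^i_z|_{H^0}^2
\le2\|e^{\frac r2L}\om^i_z\|_{H^0}\|\om^i_{zz}\|_{H^0}.
\]
Hence, for radii at most $r/8$, the norms $\|\p_z^jw^i\|_s$ and
$\sup_z|\p_z^jw^i|_s$ are bounded for $j\le2$ and every $s$.

Suppose that $w^1=w^2$ at time $\tau_0$, and take
$\rho=r/8-\la(\tau-\tau_0)$. Let $w=\frac12(w^1+w^2)$ and $d=w^1-w^2$, and form
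$P$ from $w$ with a finite $n$. Subtracting the two equations shows that, in the
notation of Lemma \ref{lemcan}, $h=-dw_x+e_n$, where
\[
e_n=w(D-\p_x)d-d_z\int_0^z(D-\p_x)w\,dz'-\om\int_0^z(D-\p_x)d\,dz' .
\]
Since $|p(\xi)-\xi|\le\xi^2/n$, we have $\|e_n\|_5\lesssim1/n$. Averaging the
equations for $\om^1$ and $\om^2$ shows that $k$ consists only of transport
terms, so $\|k\|_5\lesssim1$.

Solve \eqref{U} with $U(\tau_0)=0$, as in Appendix \ref{appA}. Then
$\ell(\tau_0)=0$. Let $\cE_1,\cG_1,\cD_1$ be $\cE,\cG,\cD$ without the terms in
$\om$. We use $d=\ell+\om F$, \eqref{x1}, \eqref{x2} and the boundedness of all
the coefficients. They show that the right-hand side of \eqref{ell} is
$O(\cG_1^{1/2}+1/n)$ in $\|\cdot\|_{19/4}$, and that the right-hand side of
\eqref{U2} is $O(\cG_1^{1/2})$ in $\|\cdot\|_{17/4}$. By \eqref{x3} and
\eqref{x1}, the transport terms in \eqref{en} are
$O(\cG_1+\cD_1^{1/2}\cG_1^{1/2})$. Therefore
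\[
\tfrac12\cE_1'+\la\cG_1+\cD_1
\le C\bigl(\cG_1+\cD_1^{1/2}\cG_1^{1/2}+n^{-2}\bigr).
\]
For $\la$ large, independently of $n$ and $\tau_0$, this gives
$\cE_1\lesssim n^{-2}$ as long as $\rho>0$. Hence
$\|d\|_{9/2}=\|\ell+\om F\|_{9/2}\lesssim1/n$. As $d$ does not depend on $n$, it
vanishes for $\tau_0\le\tau\le\tau_0+r/(8\la)$. Finitely many such steps cover
the whole interval. \qed

\end{document}
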